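\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\let\mod=\undefined

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\numberwithin{equation}{section}
\title[Short chains and splitting torsion classes]{Short chains, splitting torsion classes and tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jaworska, Malicki and Skowro\'nski proved that an artin algebra is
tilted exactly when it has a sincere module which is not the middle of
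a short chain. We give a short proof of this theorem, which needs only
basic Auslander-Reiten theory and classical tilting theory. The
classification of quasitilted algebras used in the original argument is
replaced by the observation that one explicit torsion class splits.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Throughout, $A$ is an artin algebra over a commutative artin
ring $R$. We write $\mod A$ for the category of finitely generated
right $A$-modules, $\ind A$ for its full subcategory of indecomposable
modules, $D$ for the standard duality, and $\tau_A=D\Tr$ and
$\tau_A^-=\Tr D$ for the Auslander-Reiten translations. A module is
sincere if its composition factors include all simple $A$-modules. The
algebra $A$ is tilted \cite{Bon}, \cite{HRi} if $A\cong\End_H(T)$ for a
tilting module $T$ over a hereditary artin algebra $H$.

The purpose of this note is to give an elementary proof of the
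following theorem of A.~Jaworska, P.~Malicki and A.~Skowro\'nski
\cite{JMS1}.

\begin{theorem}\label{thm1}
For an artin algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is a tilted algebra.
\item There is a sincere module $M$ in $\mod A$ such that each $X$ in
$\ind A$ satisfies $\Hom_A(X,M)=0$ or $\Hom_A(M,\tau_AX)=0$.
\end{enumerate}
\end{theorem}

In the terminology of \cite{AR}, \cite{RSS}, two nonzero homomorphisms
$X\to M\to\tau_AX$ with $X$ indecomposable form a short chain with
middle $M$. So (ii) asks for a sincere module which is not the middle
of a short chain. I.~Reiten, A.~Skowro\'nski and S.~O.~Smal{\o} asked
in \cite[Section 3]{RSS} whether such a module forces $A$ to be tilted,
and showed that it does when the module is indecomposable and $A$ has
finite representation type. Under the stronger assumption that the
module is directing, the result goes back to C.~M.~Ringel
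\cite[p.~376]{Ri} and {\O}.~Bakke \cite{Bak}.

The proof in \cite{JMS1}, which is the only earlier proof of the full
theorem known to us, starts from the fact that (ii) makes $A$
quasitilted \cite{RSS}, \cite{HRS}. By the classification of D.~Happel
and I.~Reiten \cite{HRe}, $A$ is then tilted or of canonical type. The
nontilted algebras of canonical type are excluded case by case, by
means of separating families of semiregular tubes \cite{LS}, the module
theory of tubular algebras \cite{Ri}, and results on wild algebras
\cite{Bae}, \cite{M}. Two later criteria are close to our subject.
S.~Liu \cite{L2} characterized tilted algebras by suitable faithful
cuts of the Auslander-Reiten quiver, extending the criterion of
\cite{L1}, \cite{S}. S.~Zito \cite{Z} deduced from Theorem~\ref{thm1} a
criterion in terms of a splitting torsion pair induced by a tilting
module. In these criteria, the cut or the torsion pair is given in
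advance.

We obtain a splitting torsion pair directly from $M$. Its torsion class
consists of the modules $U$ such that $\Hom_A(U,\tau_AX)=0$ for every
indecomposable $X$ with $\Hom_A(X,M)\neq0$. The new step is
Lemma~\ref{lem2}(i), which says that this class is closed under
$\tau_A^-$. Once this is known, standard arguments show that its
Ext-projective modules yield a tilting module with hereditary
endomorphism algebra. We use neither quasitilted algebras nor any
information on the shape of Auslander-Reiten components, and the proof
does not depend on the results of \cite{JMS1} or \cite{RSS}. It also
gives the main theorem of \cite{JMS2}, as we explain at the end.

General references for the theory used below are \cite{ASS},
\cite{ARS} and \cite{CF}.

\section{Preliminaries}

We first list the classical results that we need, and then study the
torsion class on which the proof rests.

For $X$ and $Y$ in $\mod A$, the Auslander-Reiten formulas read
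\begin{equation}\label{ar}
D\underline{\Hom}_A(\tau_A^-Y,X)\cong\Ext^1_A(X,Y)\cong
D\overline{\Hom}_A(Y,\tau_AX),
\end{equation}
where $\underline{\Hom}$ and $\overline{\Hom}$ denote homomorphisms
modulo those factoring through a projective and an injective module,
respectively. Moreover,
\begin{equation}\label{pd}
\pd_AX\leq1\quad\text{if and only if}\quad\Hom_A(D(A),\tau_AX)=0.
\end{equation}
These facts, and the basic properties of almost split and irreducible
homomorphisms, can be found in \cite[Chapters IV and V]{ARS}.

For a module $T$, let $\add T$ and $\Gen T$ consist of the direct
summands and of the quotients, respectively, of the modules $T^d$,
$d\geq1$. Suppose that $\pd_AT\leq1$ and $\Ext^1_A(T,T)=0$. Then $T$ is
a tilting module if there is an exact sequence
$0\to A\to T'\to T''\to0$ with $T',T''\in\add T$. By a result of
K.~Bongartz \cite{Bon}, the number of isomorphism classes of
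indecomposable direct summands of $T$ is at most the rank of the
Grothendieck group $K_0(A)$, with equality precisely when $T$ is
tilting. We need the following parts of classical tilting theory
\cite{BB}, \cite{HRi}, \cite{Bon} (see also \cite[Chapter VI]{ASS},
\cite{CF}).

\begin{theorem}\label{tilt}
Let $T$ be a tilting module over an artin algebra $\Lambda$, let
$B=\End_\Lambda(T)$, and let
$\mathcal{Y}(T)=\{Y\in\mod B\mid\Tor_1^B(Y,T)=0\}$.
\begin{enumerate}
\item The functor $\Hom_\Lambda(T,-)$ restricts to an equivalence
$\Gen T\to\mathcal{Y}(T)$ which preserves the groups $\Ext^1$. The
class $\Gen T$ contains $D(\Lambda)$, and $\mathcal{Y}(T)$ is closed
under submodules.
\item $T$ is a tilting left $B$-module, and the canonical map
$\Lambda\to\End_B(D(T))$ is an isomorphism.
\item If $\Lambda$ is hereditary, then every indecomposable $B$-module
having a nonzero homomorphism to a module of $\mathcal{Y}(T)$ lies in
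$\mathcal{Y}(T)$.
\end{enumerate}
\end{theorem}

For the rest of this section, $M$ is a sincere module in $\mod A$ which
is not the middle of a short chain. Put
\begin{align*}
\mathcal{W}&=\{W\in\ind A\mid\Hom_A(\tau_A^-W,M)\neq0\},\\
\mathcal{T}&=\{U\in\mod A\mid\Hom_A(U,W)=0
\text{ for all }W\in\mathcal{W}\}.
\end{align*}
Thus $\mathcal{W}$ consists of the nonzero modules $\tau_AX$ with $X$
indecomposable and $\Hom_A(X,M)\neq0$, and the absence of short chains
with middle $M$ says exactly that $M\in\mathcal{T}$. Clearly
$\mathcal{T}$ is a torsion class, that is, it is closed under quotients
and extensions. A module in $\mathcal{T}$ has no direct summand in
$\mathcal{W}$, and so
\begin{equation}\label{van}
\Hom_A(\tau_A^-U,M)=0\quad\text{for all }U\in\mathcal{T}.
\end{equation}

The faithfulness of $M$ in the next lemma is
\cite[Corollary 3.2]{RSS}. We include a proof to keep the argument
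complete.

\begin{lemma}\label{lem1}
The module $M$ and the class $\mathcal{T}$ have the following
properties.
\begin{enumerate}
\item $M$ is faithful, and $D(A)\in\mathcal{T}$.
\item $\Ext^1_A(X,U)\cong D\Hom_A(\tau_A^-U,X)$ for all
$U\in\mathcal{T}$ and $X\in\mod A$.
\item $\pd_AL\leq1$ for every submodule $L$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K=\ann_A(M)$, so that $A/K$ embeds in some $M^r$. Suppose that
$K\neq0$, and let $S$ be a simple quotient of the right module $K$. As
$M$ is sincere, there is a nonzero homomorphism from $M$ to the
injective hull of $S$. Its image $Q$ contains $S$ and belongs to
$\mathcal{T}$. By \eqref{van} we have $\Hom_A(\tau_A^-Q,A/K)=0$, and
hence $\Ext^1_A(A/K,Q)=0$ by \eqref{ar}. So the nonzero map
$K\to S\subseteq Q$ extends to a homomorphism $f\colon A\to Q$. But
$f(K)=f(1)K\subseteq QK=0$, a contradiction. Thus $M$ is faithful.
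Therefore $D(A)\in\Gen M\subseteq\mathcal{T}$.

(ii) Since $A$ embeds in $M^r$, \eqref{van} gives
$\Hom_A(\tau_A^-U,A)=0$. So no nonzero homomorphism starting at
$\tau_A^-U$ factors through a projective module, and \eqref{ar}
applies.

(iii) All indecomposable direct summands of $\tau_AL$ belong to
$\mathcal{W}$. Hence $\Hom_A(D(A),\tau_AL)=0$ by (i), and \eqref{pd}
applies.
\end{proof}

We now come to the main point. The use of the image $L$ in the proof of
(i) below is an idea of M.~Auslander and S.~O.~Smal{\o}
\cite[Section 5]{AS}, and the passage from (i) to (ii) is the usual
criterion for a torsion pair to split \cite[VI.1.7]{ASS}.

\begin{lemma}\label{lem2}
Let $U$ be a module in $\mathcal{T}$.
\begin{enumerate}
\item The module $\tau_A^-U$ belongs to $\mathcal{T}$.
\item Every $X$ in $\ind A$ with $\Hom_A(U,X)\neq0$ belongs to
$\mathcal{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
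(i) Let $W\in\mathcal{W}$. By Lemma~\ref{lem1}(ii), the required
equality $\Hom_A(\tau_A^-U,W)=0$ means that every exact sequence
\[
0\longrightarrow U\longrightarrow N\stackrel{p}{\longrightarrow}W
\longrightarrow0
\]
splits. Let $L\subseteq M$ be the image of a nonzero homomorphism
$\tau_A^-W\to M$. The epimorphism $\tau_A^-W\to L$ does not factor
through a projective module. Indeed, it would otherwise lift to the
projective cover $P\to L$, the lift would be surjective, and $P\neq0$
would be a direct summand of the indecomposable nonprojective module
$\tau_A^-W$. Hence $\Ext^1_A(L,W)\neq0$ by \eqref{ar}.

By Lemma~\ref{lem1}(iii) we have $\Ext^2_A(L,U)=0$, so the map
$\Ext^1_A(L,N)\to\Ext^1_A(L,W)$ is surjective. Thus
$\Ext^1_A(L,N')\neq0$ for an indecomposable direct summand $N'$ of $N$.
Now \eqref{ar} gives $\Hom_A(\tau_A^-N',L)\neq0$, so that
$N'\in\mathcal{W}$, and therefore $\Hom_A(U,N')=0$. Consequently, the
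projection $N\to N'$ factors through $p$. This makes the restriction
$p|_{N'}\colon N'\to W$ a split monomorphism, and hence an isomorphism,
because $W$ is indecomposable. So the sequence splits.

(ii) Let $X'$ be the largest submodule of $X$ lying in $\mathcal{T}$.
Then $X'\neq0$, and no module of $\mathcal{T}$ has a nonzero
homomorphism to $X/X'$. In particular, $\Hom_A(\tau_A^-X',X/X')=0$ by
(i), so $\Ext^1_A(X/X',X')=0$ by \eqref{ar}. Thus $X'$ is a direct
summand of $X$, and $X=X'$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We begin with the easy implication, using the same module as
\cite{JMS1}. Let $A=\End_H(T)$ with $H$ hereditary and $T$ a tilting
$H$-module. The module $M=\Hom_H(T,D(H))\cong D(T)$ lies in
$\mathcal{Y}(T)$, and it is faithful, hence sincere. Suppose that
$X\to M\to\tau_AX$ is a short chain. Theorem~\ref{tilt}(iii) shows, in
turn, that $X$, the middle term of the almost split sequence ending at
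$X$, and $\tau_AX$ lie in $\mathcal{Y}(T)$. Write
$X\cong\Hom_H(T,V')$ and $\tau_AX\cong\Hom_H(T,V)$ with $V',V$
indecomposable in $\Gen T$. The map $M\to\tau_AX$ comes from a nonzero
map $D(H)\to V$. Its image is injective, since $H$ is hereditary, and
so $V$ is injective. Then
$\Ext^1_A(X,\tau_AX)\cong\Ext^1_H(V',V)=0$, although the almost split
sequence does not split. Hence (i) implies (ii).

\medskip

Now let $M$ be a module as in (ii), and let $\mathcal{W}$ and
$\mathcal{T}$ be the classes attached to it in Section~2. Put
\[
\Sigma=\{Y\in\mathcal{T}\cap\ind A\mid
\Hom_A(U,\tau_AY)=0\text{ for all }U\in\mathcal{T}\}.
\]
Every indecomposable direct summand $Y$ of $M$ is in $\Sigma$, since
$\tau_AY$ is zero or belongs to $\mathcal{W}$. Further,
Lemma~\ref{lem2}(ii) shows that
\begin{equation}\label{alt}
\text{if }Y\in\mathcal{T}\cap\ind A\text{ and }Y\notin\Sigma,
\text{ then }\tau_AY\in\mathcal{T}\text{ and }Y\cong\tau_A^-\tau_AY.
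\end{equation}

Let $V$ be a finite direct sum of modules from $\Sigma$. Then
$\pd_AV\leq1$ by \eqref{pd}, because $D(A)\in\mathcal{T}$. By
\eqref{ar}, we also have $\Ext^1_A(V,U)=0$ for all $U\in\mathcal{T}$,
and in particular for $U=V$. By the bound of Bongartz, $\Sigma$ has
only finitely many isomorphism classes. Let $T$ be the direct sum of a
set of representatives, and let $H=\End_A(T)$. Then $M\in\add T$, so
$T$ is faithful.

We show in four steps that $T$ is a tilting module and that $H$ is
hereditary. These steps adapt familiar arguments for slices, sections
and cuts; compare \cite[(4.2)]{Ri}, \cite{Bak},
\cite[Section 1]{RSS}, \cite{S} and especially \cite[Section 2]{L2}.

\medskip

\textbf{Step 1.} \emph{If $X\in\mathcal{T}$ is indecomposable and
$\Hom_A(X,T)\neq0$, then $X\in\Sigma$.}

Otherwise \eqref{alt} and Lemma~\ref{lem1}(ii) would give
$D\Hom_A(X,T)\cong\Ext^1_A(T,\tau_AX)=0$.

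\medskip

\textbf{Step 2.} \emph{If $X$ is indecomposable, $\Hom_A(T,X)\neq0$ and
$\Ext^1_A(X,T)=0$, then $X\in\Sigma$.}

Suppose that $X\notin\Sigma$. Then a homomorphism $Y\to X$ with
$Y\in\Sigma$ is not an isomorphism, so it factors through the minimal
left almost split map starting at $Y$. It is therefore a sum, possibly
empty, of composites
\[
Y\stackrel{g}{\longrightarrow}Z\stackrel{h}{\longrightarrow}X
\]
with $Z$ indecomposable, $g$ irreducible and $h\neq0$. We claim that
each such $Z$ is in $\Sigma$. By Lemma~\ref{lem2}(ii), $Z$ is in
$\mathcal{T}$. If $Z\notin\Sigma$, then by \eqref{alt} the module $Z$
is nonprojective and $\tau_AZ\in\mathcal{T}$. There is an irreducible
map $\tau_AZ\to Y$, so $\tau_AZ\in\Sigma$ by Step~1.
Lemma~\ref{lem1}(ii) now yields
$D\Hom_A(Z,X)\cong\Ext^1_A(X,\tau_AZ)=0$, contrary to $h\neq0$. This
proves the claim.

Each $g$ is thus a nonisomorphism between indecomposable direct
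summands of $T$. Hence $\Hom_A(T,X)=\Hom_A(T,X)\cdot\rad H$. As
$\rad H$ is nilpotent, we get $\Hom_A(T,X)=0$, a contradiction.

\medskip

\textbf{Step 3.} \emph{$T$ is a tilting $A$-module.}

Take a homomorphism $u\colon A\to T^d$ whose components generate the
$R$-module $\Hom_A(A,T)$. It is injective because $T$ is faithful. Let
$C$ be its cokernel. In the exact sequence
\[
\Hom_A(T^d,T)\longrightarrow\Hom_A(A,T)\longrightarrow
\Ext^1_A(C,T)\longrightarrow\Ext^1_A(T^d,T)=0
\]
the first map is surjective, so $\Ext^1_A(C,T)=0$. Since $C$ is a
quotient of $T^d$, Step~2 applies to each of its indecomposable direct
summands. Thus $C\in\add T$, and $0\to A\to T^d\to C\to0$ is the
required sequence.

\medskip

\textbf{Step 4.} \emph{$H$ is hereditary.}

Let $J$ be an indecomposable right ideal of $H=\Hom_A(T,T)$. By
Theorem~\ref{tilt}(i), we have $J\cong\Hom_A(T,X)$ for an
indecomposable module $X$ in $\Gen T\subseteq\mathcal{T}$, and the
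inclusion $J\to H$ comes from a nonzero map $X\to T$. By Step~1,
$X\in\add T$, so $J$ is projective. Hence all right ideals of $H$ are
projective.

\medskip

Finally, we apply Theorem~\ref{tilt}(ii). Since $T$ is a tilting left
$H$-module, the right $H$-module $T^*=D(T)$ satisfies
$\Ext^1_H(T^*,T^*)=0$, and the number of isomorphism classes of its
indecomposable direct summands is the rank of $K_0(H)$. So $T^*$ is a
tilting module over the hereditary algebra $H$, and
$A\cong\End_H(T^*)$ is a tilted algebra. \qed

\medskip

\noindent\textbf{Remark.} The proof also identifies $M$. We have
$M\in\add T$ and $T\cong\Hom_H(T^*,D(H))$, so
$M\cong\Hom_H(T^*,I)$ for an injective $H$-module $I$, by
Theorem~\ref{tilt}(i). If a module $M$, sincere or not, is not the
middle of a short chain in $\mod A$, then the same holds over
$B=A/\ann_A(M)$, by \cite[Proposition 2.3]{RSS}, and $M$ is a sincere
$B$-module. Hence $B\cong\End_H(T^*)$ and $M\cong\Hom_H(T^*,I)$ for a
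hereditary algebra $H$, a tilting $H$-module $T^*$ and an injective
$H$-module $I$. This is \cite[Theorem 1.1]{JMS2}, proved there with the
help of the structure of the Auslander-Reiten quivers of tilted
algebras.

\begin{thebibliography}{99}

\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements
of the Representation Theory of Associative Algebras 1}, London Math.
Soc. Student Texts 65, Cambridge Univ. Press, 2006.

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Modules determined by
their composition factors}, Illinois J. Math. 29 (1985), 280--301.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal{\o},
\emph{Representation Theory of Artin Algebras}, Cambridge Stud. Adv.
Math. 36, Cambridge Univ. Press, 1995.

\bibitem{AS} M.~Auslander and S.~O.~Smal{\o}, \emph{Almost split
sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem{Bae} D.~Baer, \emph{Wild hereditary Artin algebras and linear
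methods}, Manuscripta Math. 55 (1986), 69--82.

\bibitem{Bak} {\O}.~Bakke, \emph{Some characterizations of tilted
algebras}, Math. Scand. 63 (1988), 43--50.

\bibitem{Bon} K.~Bongartz, \emph{Tilted algebras}, in: Representations
of Algebras, Lecture Notes in Math. 903, Springer, 1981, 26--38.

\bibitem{BB} S.~Brenner and M.~C.~R.~Butler, \emph{Generalizations of
the Bernstein-Gelfand-Ponomarev reflection functors}, in:
Representation Theory II, Lecture Notes in Math. 832, Springer, 1980,
103--169.

\bibitem{CF} R.~R.~Colby and K.~R.~Fuller, \emph{Equivalence and
Duality for Module Categories}, Cambridge Tracts in Math. 161,
Cambridge Univ. Press, 2004.

\bibitem{HRe} D.~Happel and I.~Reiten, \emph{Hereditary abelian
categories with tilting object over arbitrary base fields}, J. Algebra
256 (2002), 414--432.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal{\o}, \emph{Tilting in
abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120
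(1996), no.~575.

\bibitem{HRi} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras},
Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{JMS1} A.~Jaworska, P.~Malicki and A.~Skowro\'nski,
\emph{Tilted algebras and short chains of modules}, Math. Z. 273
(2013), 19--27; arXiv:1112.2960.

\bibitem{JMS2} A.~Jaworska, P.~Malicki and A.~Skowro\'nski,
\emph{Classification of modules not lying on short chains},
arXiv:1112.3464.

\bibitem{LS} H.~Lenzing and A.~Skowro\'nski, \emph{Quasi-tilted
algebras of canonical type}, Colloq. Math. 71 (1996), 161--181.

\bibitem{L1} S.~Liu, \emph{Tilted algebras and generalized standard
Auslander-Reiten components}, Arch. Math. 61 (1993), 12--19.

\bibitem{L2} S.~Liu, \emph{Another characterization of tilted
algebras}, Arch. Math. 104 (2015), 111--123; arXiv:1409.2054.

\bibitem{M} H.~Meltzer, \emph{Auslander-Reiten components for
concealed-canonical algebras}, Colloq. Math. 71 (1996), 183--202.

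\bibitem{RSS} I.~Reiten, A.~Skowro\'nski and S.~O.~Smal{\o},
\emph{Short chains and short cycles of modules}, Proc. Amer. Math. Soc.
117 (1993), 343--354.

\bibitem{Ri} C.~M.~Ringel, \emph{Tame Algebras and Integral Quadratic
Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{S} A.~Skowro\'nski, \emph{Generalized standard
Auslander-Reiten components without oriented cycles}, Osaka J. Math. 30
(1993), 515--527.

\bibitem{Z} S.~Zito, \emph{A new proof concerning quasi-tilted
algebras}, arXiv:1808.08807.

\end{thebibliography}

\end{document}
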